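\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\bN{\mathbf{N}}\def\bNh{\widehat{\mathbf{N}}}\def\bS{\mathbf{S}}\def\bu{\mathbf{u}}
\def\sT{\mathsf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title[Geodesics on the Necker cube surface]{Simple, divergent and recurrent geodesics on the Necker cube surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
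The Necker cube surface is a periodic polyhedral plane made of unit squares. Hooper and Javornik showed that its geodesics of rational slope close or drift periodically, according to the parity of the slope. We ask: Which geodesics are simple? For which slopes do all geodesics escape? We answer both questions for every real slope, using an explicit family of blocks in an even continued fraction expansion. A geodesic is simple exactly when no block occurs, which determines the directions that produce the tilings of Hooper and Javornik. All geodesics of an irrational slope escape exactly when finitely many blocks occur. For a class of slopes that includes all badly approximable numbers, we prove that the flow is recurrent if and only if an explicit series over the blocks diverges.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Necker cube surface} $\bN$ is the union of the unit squares in $\RR^3$ whose vertices are integer points with coordinate sum $-1$, $0$ or $1$. It is homeomorphic to the plane, and each of its edges joins a vertex of valence three to a vertex of valence six. A \emph{geodesic} is a unit speed path $\gamma:\RR\to\bN$ that avoids the vertices and becomes straight when adjacent squares are unfolded. Its \emph{slope} $m$ is measured against the sides of a square, and is well defined up to sign and inversion. A geodesic can only meet itself at a right angle, unless it closes up. We call it \emph{simple} if it has no such crossing, and \emph{divergent} if it leaves every compact set in both forward and backward time.

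The main theorem of Hooper and Javornik \cite[Theorem 1.1]{HJ} says that $\gamma$ is closed if and only if $m$ is a ratio of two odd integers, and is drift-periodic if and only if $m$ is any other element of $\QQ\cup\{\infty\}$. That theorem does not say which of these geodesics are simple, or what happens in place of closing and drifting when $m$ is irrational. We show that the slope decides these questions too.

Put $t_0=\frac{1+|m|}{1-|m|}$. As long as $1<|t_{n-1}|<\infty$, let $2k_n$ be the even integer nearest to $t_{n-1}$, with ties broken toward zero, and put $t_n=1/(2k_n-t_{n-1})$. The nonzero integers $k_1,k_2,\dots$ are the \emph{digits} of $m$. There are finitely many if $m$ is rational, and otherwise
\[
\frac{1+|m|}{1-|m|}=2k_1-\cfrac{1}{2k_2-\cfrac{1}{2k_3-\cdots}}\,.
\]
Inverting $m$ changes the signs of all the digits.

\begin{defn}
A \emph{crossing block} is a string of consecutive digits of one of two kinds:
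\begin{enumerate}
\item a single digit $k$ with $|k|\ge5$;
\item $\pm(4,c_1,\dots,c_r,4)$, where $r\ge0$ and each $c_l$ is $3$ or $-1$.
\end{enumerate}
Its \emph{sign} is the sign of its first digit. A sequence with no crossing block is \emph{admissible}.
\end{defn}

The \emph{direction} $[\bu]$ of a geodesic is the class of its tangent vector modulo rotation by right angles. As in \cite{HJ}, $F_{[\bu]}$ denotes the geodesic flow on the space $T^1_{[\bu]}\bN$ of unit vectors with that direction. A vector is \emph{recurrent} if it is a limit point of both its forward and its backward orbit.

\begin{thm}\label{thm:main}
Let $[\bu]$ be a direction with slope $m$.
\begin{enumerate}
\item A geodesic with direction $[\bu]$ is simple if and only if the digits of $m$ are admissible.
\item Suppose $m$ is irrational. If its digits contain finitely many crossing blocks, then every geodesic with direction $[\bu]$ is divergent. If they contain infinitely many, then the recurrent vectors form a residual subset of $T^1_{[\bu]}\bN$.
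\end{enumerate}
\end{thm}

\subsection*{Closed geodesics and tilings}
By \cite[Theorem 1.3]{HJ}, each simple closed geodesic gives rise to periodic tilings of $\bN$ with sixfold symmetry. The directions in which such a geodesic exists were left undetermined there. Theorem~\ref{thm:main} shows that they are the ratios of odd integers with admissible digits. Here are some examples.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
m&\frac79&\frac9{11}&\frac{55}{71}&\frac{57}{73}&\frac{55}{89}&\frac{71}{23}\\ \hline
\text{digits}&4&5&4,4&4,-4&2,-2,2&-1,-12\\
\text{simple}&\text{yes}&\text{no}&\text{no}&\text{yes}&\text{yes}&\text{no}
\end{array}
\]
Experiments reported in \cite[\S1]{HJ} suggested that closed geodesics are simple when the ordinary continued fraction of the slope consists of ones and twos, and that the golden ratio is a nonrecurrent slope. Both observations are correct.

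\begin{cor}\label{cor:onetwo}
If the ordinary partial quotients of $|m|$ are at most two, then every geodesic of slope $m$ is simple. If $m$ is also irrational, then every such geodesic is divergent.
\end{cor}

\subsection*{Dynamical results}
The flow $F_{[\bu]}$ is called \emph{recurrent} if almost every vector is recurrent. This holds for almost every direction \cite[Theorem 1.5]{HJ}. We give a test that applies to an individual direction.

Let $q_n$ be the sum of the numerator and denominator of the positive ratio of coprime odd integers with digits $k_1,\dots,k_n$. Let $B=(k_I,\dots,k_J)$ be a crossing block of sign $\epsilon$. Let $\Pi(B)$ be the product of the numbers $n+1$, where $n$ ranges over the lengths of the maximal runs of the digit $-\epsilon$ in $B$. Let $n_-$ and $n_+$ be the numbers of consecutive digits equal to $\epsilon$ immediately before and after $B$. Define
\[
w(B)=\Pi(B)\,\frac{q_I}{q_J}\qquad\text{and}\qquad\phi(B)=(1+n_-)(1+n_+).
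\]
In particular $w(B)=1$ when $B$ is a single digit.

\begin{thm}[Recurrence criterion]\label{thm:recurrence}
Let $[\bu]$ have irrational slope $m$, and let $B$ range over the occurrences of crossing blocks in its digits.
\begin{enumerate}
\item If $\sum w(B)<\infty$, then almost every geodesic with direction $[\bu]$ is divergent.
\item If $\sum w(B)/\phi(B)=\infty$, then $F_{[\bu]}$ is recurrent.
\end{enumerate}
Thus if $\phi$ is bounded, in particular if $m$ is badly approximable, then $F_{[\bu]}$ is recurrent if and only if $\sum w(B)=\infty$.
\end{thm}

Quadratic irrationals have eventually periodic digits \cite{KL}. For these slopes, therefore, either every geodesic is divergent or the flow is recurrent, and the period shows which. In general there is a third possibility. Suppose the digits are fours, separated by runs of $r_1,r_2,\dots$ threes. Then the flow is recurrent if and only if $\sum_l(3+2\sqrt2)^{-r_l}=\infty$. When $r_l=l$, almost every geodesic diverges, although a residual set of vectors is recurrent.

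\subsection{Related work}
The closest earlier work is \cite{HJ}. Our renormalization is a symbolic form of the affine maps studied there, and the matrices in Lemma~\ref{lem:renorm} correspond to the representation $\rho$ of \cite[\S7]{HJ}. Periodic directions on a triply periodic relative of $\bN$, the Mucube, were characterized in \cite{ORSS}, which also gives continued fraction families of recurrent directions.

For periodic wind-tree models, Delecroix \cite{Del} used renormalization to find a sufficient condition for all trajectories in a direction to be self-avoiding, and hence divergent. We follow his idea of reaching divergence through self-avoidance. Recurrence in almost every direction for such models was studied in \cite{HLT,FH}. The angular coordinate of Section~\ref{sec:cover} is the cocycle of the infinite staircase; see \cite{HHW}. Self-avoiding curves and tiles generated by substitutions appear in \cite{BBLM,Dek,RRD}. We are not aware of an earlier necessary and sufficient condition for simplicity on $\bN$.

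\subsection{Future work}
Theorem~\ref{thm:main} covers every slope, but Theorem~\ref{thm:recurrence} does not. It leaves undecided the slopes for which $\sum w(B)$ diverges and $\sum w(B)/\phi(B)$ converges. These have crossing blocks flanked by arbitrarily long runs of a digit $\pm1$. We do not have a necessary and sufficient condition for recurrence in that case.

\section{Background on digits and square-tiled surfaces}

\subsection{Even continued fractions}\label{sec:digits}
See \cite{KL,SW} for the general theory. For $k\ge1$ let
\[
G_k=\begin{pmatrix}k&k+1\\k-1&k\end{pmatrix}\qquad\text{and}\qquad G_{-k}=G_k^{\mathsf t}.
\]
For $v=(q,p)$ in the closed first quadrant, put $t(v)=\frac{q+p}{q-p}$. Then $t(G_kv)=2k-1/t(v)$ for all $k\ne0$. So a direction with digits $k_1,k_2,\dots$ is the image under $G_{k_1}$ of a direction with digits $k_2,k_3,\dots$. For a ratio of odd integers the algorithm stops at $(1,1)$, and the primitive vector of that slope is $G_{k_1}\cdots G_{k_n}(1,1)$. For the other rational slopes it stops at $(1,0)$ or $(0,1)$.

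The digits of an irrational slope do not end in an infinite run of $1$ or of $-1$. Hence both columns of $G_{k_1}\cdots G_{k_n}$ tend to infinity. The determinant is one, so the wedge product of either column with the unit vector of slope $|m|$ tends to zero. A run of $n$ equal digits $\pm1$ fixes one column $v$ and adds $2nv$ to the other, so that $v$ has wedge product at most $1/(2n|v|)$ with this unit vector. Such runs are therefore bounded when $m$ is badly approximable.

\subsection{Square-tiled surfaces}
A set of unit squares with two permutations, giving the right and upper neighbors, defines a possibly disconnected translation surface. We regard all its vertices as singular. Their complement covers the punctured torus, whose fundamental group, based at the center of the square, is free on a rightward loop $a$ and an upward loop $b$. Suppose an affine map of the torus fixes the puncture and the basepoint, and induces the automorphism $\sigma$ of this group. Then it lifts to a homeomorphism between two such surfaces whenever a bijection of their squares carries the action of each $z\in\{a,b\}$ to the action of $\sigma(z)$.

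A \emph{step} is the path from the center of a square to the center of its right neighbor (letter $a$) or upper neighbor (letter $b$). We identify a step with the edge it crosses. A geodesic directed into the closed first quadrant determines a bi-infinite sequence of steps.

\section{The translation cover and its renormalization}\label{sec:cover}

Write $\xi^t=e^{\pi it/6}$ for real $t$.

\subsection{A family of surfaces}
Let $\alpha,\beta$ lie in a complex vector space $V$. The surface $\bS(\alpha,\beta)$ has a square for each $(\theta,\varepsilon,p)\in(\RR/12\ZZ)\times\{\pm1\}\times V$, and its steps are
\begin{equation}\label{eq:steps}
\begin{aligned}
a&:(\theta,\varepsilon,p)\mapsto(\theta+\varepsilon,\,-\varepsilon,\,p+\xi^{\theta+\varepsilon/2}\alpha),\\
b&:(\theta,\varepsilon,p)\mapsto(\theta-\varepsilon,\,-\varepsilon,\,p+\xi^{\theta-\varepsilon/2}\beta).
\end{aligned}
\end{equation}
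We call $p$ the \emph{position} of the square. Linear maps of $V$ induce coverings between these surfaces. There is an involution $\iota$ that turns each square by $180^\circ$ and sends $(\theta,\varepsilon,p)$ to $(\theta+6,\varepsilon,p)$.

For a letter $z$, let $z^*$ be the other letter, and let $Z,Z^*\in\{\alpha,\beta\}$ be their vectors. The \emph{sign} $s$ of a step is the change in $\theta$, and its \emph{heading} is $\mu=\theta+s/2$. So the step changes the position by $\xi^\mu Z$. Consecutive steps with different letters have the same sign $s$, and the heading increases by $s$. Consecutive steps with the same letter have opposite signs and the same heading. In particular, a path with alternating letters closes after twelve steps.

Let $\bNh$ be the translation cover of $\bN$. A square of $\bNh$ is a square of $\bN$ together with a choice of which side is on the right. Geodesics of $\bN$ lift to geodesics of $\bNh$ directed into the closed first quadrant.

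\begin{prop}\label{prop:model}
The surface $\bNh$ is a component of $\bS(1,i)$. The deck group of $\bNh\to\bN$ is generated by the map $\delta$ that turns squares by $90^\circ$ and sends $(\theta,\varepsilon,p)$ to $(\theta-3,-\varepsilon,p)$.
\end{prop}
\begin{proof}
Orthogonal projection along $(1,1,1)$ carries the squares of $\bN$ to the rhombi of the rhombille tiling \cite[Proposition 3.4]{HJ}. Identify the plane with $\CC$ so that centers of adjacent rhombi are at distance one, and orient $\bN$ accordingly. Given a square of $\bNh$, let $p$ be its projected center. Let $\varepsilon=1$ if its upper right corner has valence three in $\bN$, and $\varepsilon=-1$ otherwise. Define $\theta$ so that the right neighbor has center $p+\xi^{\theta+\varepsilon/2}$. The triple determines the square.

The angle from the right neighbor to the upper neighbor is $60^\circ$ if $\varepsilon=1$ and $120^\circ$ otherwise. So the upper neighbor has center $p+i\xi^{\theta-\varepsilon/2}$. Opposite neighbors have centers symmetric about $p$, and each step reverses $\varepsilon$. This gives \eqref{eq:steps}. Renaming the right side as the top gives the formula for $\delta$.
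\end{proof}

\subsection{Renormalization}
Given a digit $k$, put $(x,y)=(a,b)$ if $k>0$ and $(x,y)=(b,a)$ if $k<0$. Define
\[
\sigma_k(x)=x(yx)^{|k|-1}\qquad\text{and}\qquad\sigma_k(y)=x(yx)^{|k|}.
\]
We call these words, and the letters they replace, \emph{short} and \emph{long}. Let $X,Y$ be the vectors of $x,y$. Put $[h]=2\sin(h\pi/6)$ and $\ell_h=[h+1]X+[h]Y$. Then $\sqrt3\,\ell_h=\ell_{h-1}+\ell_{h+1}$, and
\begin{gather*}
\ell_{-1}=-Y,\quad\ell_0=X,\quad\ell_1=\sqrt3X+Y,\quad\ell_2=2X+\sqrt3Y,\\
\ell_3=\sqrt3X+2Y,\quad\ell_4=X+\sqrt3Y,\quad\ell_5=Y.
\end{gather*}

\begin{lemma}\label{lem:renorm}
Define $\alpha',\beta'$ by giving the short letter the vector $\ell_{|k|-1}$ and the long letter the vector $\ell_{|k|}$. There is an affine homeomorphism $\Psi_k:\bS(\alpha',\beta')\to\bS(\alpha,\beta)$ with derivative $G_k$ that commutes with $\iota$ and preserves positions of centers of squares. Up to homotopy, it carries a step $e$ with letter $z$ and heading $\mu$ to a path $e_{(-h)},\dots,e_{(h)}$ spelling $\sigma_k(z)=x(yx)^h$. These steps have a common sign $s$, and $e_{(j)}$ has heading $\mu+js$. The sign of $e$ is $s$ if $z$ is long and $-s$ if $z$ is short.
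\end{lemma}
\begin{proof}
Exchanging $a$ with $b$ and $\varepsilon$ with $-\varepsilon$ reduces us to $k>0$. The affine map of the plane with derivative $G_k$ fixing $(\frac12,\frac12)$ preserves $\ZZ^2$. The segments from this point with displacements $(k,k-1)$ and $(k+1,k)$ cross the grid according to $\sigma_k(a)$ and $\sigma_k(b)$. So the induced map of the torus acts by $\sigma_k$.

Send the square $(\theta,\varepsilon,p)$ to $(\theta+k\varepsilon,-\varepsilon,p)$. From the latter square, the path $a(ba)^h$ has sign $s=-\varepsilon$, middle heading $\mu=\theta+(k-h-\frac12)\varepsilon$, and final angle $\theta+(k-2h-1)\varepsilon$. Its displacement is $\xi^\mu\ell_h$, since $\xi^{-h}+\xi^{-h+2}+\dots+\xi^h=[h+1]$. For $h=k-1$ and $h=k$, these values agree with the images of the steps $a$ and $b$ in \eqref{eq:steps}. So the map of the torus lifts.
\end{proof}

The pair $(\alpha',\beta')$ is obtained from $(\alpha,\beta)$ by a real matrix of determinant $[k]^2-[k-1][k+1]=1$. In particular either pair determines the other.

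Let $\gamma=\gamma_0$ be a geodesic in $\bS(\alpha,\beta)$ with digits $k_1,k_2,\dots$. Put $\gamma_n=\Psi_{k_n}^{-1}(\gamma_{n-1})$, a geodesic in a surface $\bS(\alpha_n,\beta_n)$. Its steps are the steps of \emph{level} $n$. Words in $a$ and $b$ without inverses are reduced, so the steps of $\gamma_{n-1}$ are obtained by replacing each step $e$ of $\gamma_n$ by its \emph{children} $e_{(j)}$. We likewise speak of descendants and ancestors.

At level $n$, the names short and long refer to $k_n$, while the names $x$ and $y$ refer to $k_{n+1}$. Thus $x$ is the short letter exactly when $k_n$ and $k_{n+1}$ have the same sign. Our rule for breaking ties ensures that the long letter occurs in $\gamma_n$ for every $n\ge1$ for which $k_n$ is defined.

\begin{remark}
This gives another view of the main theorem of \cite{HJ}. Take $(\alpha,\beta)=(1,i)$ and a rational slope with $n$ digits. If the slope is a ratio of odd integers, then $\gamma_n$ alternates letters and closes after twelve steps. Otherwise $\gamma_n$ repeats one letter $z$, and two steps translate the position by $2\xi^\mu Z\ne0$. So the drift vector is computed by a product of $n$ explicit matrices.
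\end{remark}

\subsection{Labels}
Let $e$ be a step with letter $z$, sign $s$, heading $\mu$ and initial position $p$. Its \emph{midpoint} is $M(e)=p+\frac12\xi^\mu Z$. We define its \emph{normal}, \emph{center} and \emph{label} by
\[
u(e)=\xi^{\mu-3s},\qquad C(e)=M(e)-u(e)\big(\tfrac{\sqrt3}2Z+Z^*\big),\qquad L(e)=C(e)+2u(e)Z^*.
\]
When $\alpha$ and $\beta$ are positive numbers, an alternating path runs around a convex dodecagon with center $C(e)$ and outward normal $u(e)$. In general we have
\begin{equation}\label{eq:CL}
C(e)=p+\xi^\mu(\xi^{2s}Z+\xi^{3s}Z^*),\qquad L(e)=p+\xi^\mu(\xi^{2s}Z-\xi^{3s}Z^*).
\end{equation}

\begin{lemma}\label{lem:labels}
\leavevmode
\begin{enumerate}
\item Put $\lambda_\pm=\xi^\theta(\xi^{5\varepsilon/2}\alpha\pm\xi^{-5\varepsilon/2}\beta)$. Both steps leaving the square $(\theta,\varepsilon,p)$ have label $p+\lambda_+$, and both steps entering it have label $p-\lambda_+$. Hence all edges crossed by a geodesic of slope $-1$ have the same label.
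\item Consecutive steps with different letters have the same center.
\item The involution $\iota$ preserves the normal, center and label of an edge.
\item The children of $e$ satisfy $C(e_{(j)})=L(e)$ and $u(e_{(j)})=\pm\xi^{js}u(e)$. Here $s$ is their sign, and we take $+$ if $e$ is long and $-$ if $e$ is short.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting \eqref{eq:steps} into \eqref{eq:CL} gives (1). It also shows that the right and bottom edges of the square have center $p+\lambda_-$, and the other two have center $p-\lambda_-$. This gives (2). The map $\iota$ preserves midpoints and replaces $(\mu,s)$ by $(\mu+6,-s)$, which gives (3).

In (4), the formula for the normals follows from Lemma~\ref{lem:renorm}. By (2) and \eqref{eq:CL}, all children have center $p+\xi^{\mu+(2-h)s}(X+\xi^sY)$. The identity $[h+1]-\xi^s[h]=\xi^{-hs}$ yields
\[
\ell_h-\xi^s\ell_{h-1}=\xi^{-hs}(X+\xi^sY).
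\]
If $e$ is long, then $L(e)=p+\xi^{\mu+2s}(\ell_h-\xi^s\ell_{h-1})$. If $e$ is short, then $L(e)=p+\xi^{\mu+3s}(\ell_{h+1}-\xi^s\ell_h)$. Both equal the center of the children.
\end{proof}

It will be convenient to write $d^*=d$ for a long step and $d^*=6-d$ for a short step.

\section{Crossing blocks force self-intersections}\label{sec:cross}

In this section $\alpha,\beta$ is the standard basis of $\CC^2$, and real parts are taken in each coordinate. The vectors of the letters are then real at every level. Let $\pr:\CC^2\to\CC$ be the linear map with $\pr(\alpha)=1$ and $\pr(\beta)=i$. We use it to lift a geodesic of $\bN$ to a geodesic $\gamma$ in $\bS(\alpha,\beta)$.

Fix a crossing block $B=(k_I,\dots,k_J)$ of sign $\epsilon$ in the digits of $\gamma$, and a long step $e_0$ of level $J$. Put $\kappa=I-1-n_-$, so that either $\kappa=0$ or $k_\kappa\ne\epsilon$.

\subsection{Mirror images}
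Suppose first that $|k_J|\le5$. The short word is both a prefix and a suffix of the long word. So $\gamma_{J-1}$ runs through the children of a path $e_{-1},e_0,e_1$ with $e_{\pm1}$ short, whatever the actual neighbors of $e_0$ are. After an automorphism $(\theta,\varepsilon,p)\mapsto(\theta+c,\varepsilon,\xi^cp+p_0)$, we may assume that $e_0$ has heading $0$ and midpoint $0$.

All our words are palindromes. Therefore each descendant $f$ of $e_1$ has a \emph{mirror image} $f^\vee$ descending from $e_{-1}$. It has the same letter and sign as $f$, the opposite heading, and
\[
M(f^\vee)=-\overline{M(f)},\qquad L(f^\vee)=-\overline{L(f)}.
\]
The \emph{type} of $f$ is $(z,d,c)$, where $z$ is its letter, $d=s\mu+3\in\ZZ/12\ZZ$ and $c=\re C(f)$. We have $\re u(f)=-\cos(d\pi/6)$. By Lemmas~\ref{lem:renorm} and~\ref{lem:labels}, the child $f_{(j)}$ has type
\begin{equation}\label{eq:type}
\big(\,\cdot\,,\ d^*+j,\ c-2Z^*\cos(d\pi/6)\big),
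\end{equation}
with letter $x$ when $j\equiv h\pmod2$ and $y$ otherwise. The last entry is $\re L(f)$.

A \emph{contact} is a pair of consecutive steps of types $(x,-2,Y)$ and $(y,-1,Y)$. Its first step $f$ has $\re L(f)=0$, so $L(f)=L(f^\vee)$.

\begin{lemma}\label{lem:contacts}
If $|k_J|\le5$, then at least $\Pi(B)$ contacts of level $\kappa$ descend from $e_1$.
\end{lemma}
\begin{proof}
The step $e_1$ has $d=4$ and $c=0$. So its children have $c=\ell_{|k_J|}$ and $d=2+j$, where $|j|\le|k_J|-1$. If $|k_J|=5$, then the first two children form a contact.

Suppose $|k_J|=4$. Let $z=b$ if $\epsilon=1$ and $z=a$ otherwise. For the digits $3\epsilon$ and $4\epsilon$, this letter is long and plays the role of $y$. For the digit $-\epsilon$, it is short and plays the role of $x$. At each level consider the types
\[
\sT_1=(z,0,\sqrt3Z+Z^*),\qquad\sT_2=(z,6,-Z^*),\qquad\sT_3=(z^*,\pm1,\sqrt3Z+Z^*).
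\]
The first three children of $e_1$ have types $\sT_3,\sT_1,\sT_3$. Formula \eqref{eq:type} gives the following table.
\[
\begin{array}{c|c|c|l}
\text{digit}&\text{parent}&c\text{ for the children}&\text{the children include}\\ \hline
3\epsilon&\sT_1&\sqrt3\ell_3-\ell_2=\ell_4&\sT_3,\ \sT_1,\ \sT_3\\
-\epsilon&\sT_1&\sqrt3\ell_0-\ell_1=-Y&\sT_2\\
-\epsilon&\sT_2&\ell_1&\sT_1\\
-\epsilon&\sT_3&\ell_1&\sT_1,\ \sT_3\\
4\epsilon&\sT_1&\sqrt3\ell_4-\ell_3=Y&\text{a contact}
\end{array}
\]
A run of $n$ digits $-\epsilon$ thus turns a triple $\sT_3,\sT_1,\sT_3$ into a collection with $n+1$ steps of type $\sT_1$. Reading $B$ from right to left, we obtain $\Pi(B)$ contacts of level $I-1$.

Finally, suppose the digit preceding a contact is $\epsilon$. Then the second step of the contact is long, and its children have $c=\ell_1-\sqrt3\ell_0=Y$ and $d=-2,-1,0$. So they include a contact. We repeat this $n_-$ times.
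\end{proof}

\subsection{Double stretches}
A \emph{double stretch} of level $n$ is a path with an odd number of steps that $\gamma_n$ runs through twice, where the two passages are preceded by different letters and followed by different letters.

\begin{lemma}\label{lem:stretch}
\leavevmode
\begin{enumerate}
\item If $|k_J|\ge6$, then the first $2|k_J|-11$ children of $e_0$ are the first passage of a double stretch.
\item If $\kappa\ge1$ and $f$ is the first step of a contact of level $\kappa$, then $f^\vee$ has at least three children. After removing two at one end, they are the first passage of a double stretch.
\item The children of a double stretch of level $n\ge1$, extended by $2|k_n|-1$ steps at each end, form a double stretch of level $n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that the children of every step begin and end with $x$. Statement (1) holds because alternating paths have period twelve. For (3), the short and long words share the prefix $x(yx)^{|k_n|-1}$, which is followed by $x$ in one case and $y$ in the other. The same is true of suffixes, and both words have odd length.

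In (2) we have $k_\kappa\ne\epsilon$. So $f$ is long or $|k_\kappa|\ge2$, and it has $2h+1\ge3$ children. They have $c=0$ and $d=d^*+j$, where $d^*$ is $-2$ or $8$. Hence one of the children $g=f_{(\pm1)}$ has $d\equiv-3$. Its heading is $6$ and $\re M(g)=0$. So $g$ and $g^\vee$ have the same letter, sign, heading and midpoint, and are the same edge. Since $g^\vee=f^\vee_{(\mp1)}$, the children of $f$ and $f^\vee$ lie on one alternating path, shifted by two steps. At each end of their common part, one passage continues with $x$ and the other with $y$.
\end{proof}

\subsection{Crossings}
The open unit disk about a vertex of valence three is a cone of angle $3\pi/2$. Suppose two geodesic chords of this disk come closest to the vertex at distances $d_1$ and $d_2$, and the closest points subtend an angle $\pi$ on one side. On the other side they subtend a right angle. So the chords cross, at the far corner of a $d_1\times d_2$ rectangle, provided that
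\begin{equation}\label{eq:rect}
d_1^2+d_2^2<1.
\end{equation}

\begin{prop}\label{prop:cross}
A geodesic of $\bN$ whose digits contain a crossing block is not simple.
\end{prop}
\begin{proof}
Suppose $|k_J|\ge6$ or $\kappa\ge1$. Lemmas~\ref{lem:contacts} and~\ref{lem:stretch} give a double stretch of level $0$. The two passages go on opposite sides of the lower left corner of its first square, and of the upper right corner of its last square. The number of steps is odd, so these corners have different valences in $\bN$. One of them has valence three. The passages are parallel and cross a common edge, so $d_1+d_2<1$ there, and \eqref{eq:rect} holds.

Now suppose $|k_J|\le5$ and $\kappa=0$. By symmetry assume $\epsilon=1$. Let $f$ be the first step of a contact constructed in Lemma~\ref{lem:contacts}. It has letter $a$ and heading $-5s$, so it starts at a square $Q'$ with $(\theta,\varepsilon)=(-\frac{11}2s,s)$. The step $f^\vee$ ends at a square $Q$ with $(\theta,\varepsilon)=(\frac{11}2s,-s)$. The lower neighbor of $Q$ has the same $\theta$ and $\varepsilon$ as $Q'$, and its outgoing label is $L(f^\vee)=L(f)$. By Lemma~\ref{lem:labels}(1), this neighbor is $Q'$.

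Take coordinates with $Q=[0,1]^2$ and $Q'=[0,1]\times[-1,0]$. One passage of $\gamma$ enters $Q$ at $(0,h_1)$, and another leaves $Q'$ at $(1,-h_2)$. Put $h=\max(h_1,h_2)$. One endpoint of the common edge has valence three, and by symmetry we take it to be $(0,0)$. The passages go on opposite sides of it, at distances
\[
d_1=\frac{h_1}{\sqrt{1+m^2}}\qquad\text{and}\qquad d_2=\frac{h_2+m}{\sqrt{1+m^2}}.
\]
So \eqref{eq:rect} follows from $2h(h+m)<1$.

The letters preceding $f^\vee$ mirror those following $f$, and there are three cases. If $k_1=1$, then $m\le\frac12$ and $f$ is followed by $b$, so $h<m$. If $k_1=4$, then $m\le\frac45$ and $f$ is followed by $(ba)^3$, so $h<3m-2\le\frac25$. If $k_1=5$, then $m\le\frac56$ and $f$ is followed by $(ba)^4$, so $h<4m-3\le\frac13$. In each case $2h(h+m)<1$.
\end{proof}

\section{Admissible digits separate labels}\label{sec:sector}

We now show that a geodesic with admissible digits does not repeat a label before it closes. In this section $\alpha=\beta=1$ and all digits satisfy $|k|\le4$. The vectors of the letters are then positive numbers at every level.

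\subsection{Sectors}
For a step $e$ of level $n$ with letter $z$, let
\[
K_n(z)=\Big\{\frac{L(f)-C(e)}{u(e)}:\ f\text{ is a descendant of $e$ of level }0\Big\}.
\]
We have $K_0(z)=\{2\}$. Write $z_j$ for the letter of $e_{(j)}$. Lemma~\ref{lem:labels}(4) gives
\begin{equation}\label{eq:K}
K_n(z)=2Z^*\pm\bigcup_{|j|\le h}\xi^jK_{n-1}(z_j),
\end{equation}
with $+$ for the long letter and $-$ for the short letter. So $K_n(z)$ is independent of $e$ and invariant under conjugation. Put $H_n(z,d)=\max\re\big(\xi^dK_n(z)\big)$, an even function of $d\in\ZZ/12\ZZ$. Then
\begin{equation}\label{eq:H}
H_n(z,d)=2Z^*\cos(d\pi/6)+E(h,d^*),\quad\text{where}\quad E(h,d)=\max_{|j|\le h}H_{n-1}(z_j,d+j).
\end{equation}

Call level $n$ \emph{narrow} if both letters $z$ satisfy
\[
H_n(z,d)<[4-d]Z+[3-d]Z^*\quad(0\le d\le3)\qquad\text{and}\qquad H_n(z,4)<0.
\]
The last inequality says that $K_n(z)$ lies in the open sector $|\arg|<\pi/6$. It implies $H_n(z,d)<0$ for $4\le d\le8$. Call a letter $z$ \emph{slim} at level $n$ if
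\begin{equation}\label{eq:slim}
H_n(z,0)<\sqrt3Z+Z^*,\qquad H_n(z,6)<-Z^*,\qquad H_n(z^*,1)<\sqrt3Z+Z^*.
\end{equation}
These three inequalities correspond to the types $\sT_1,\sT_2,\sT_3$. Level $0$ is narrow, and both its letters are slim.

\begin{lemma}[Sector Lemma]\label{lem:sector}
Let $k=|k_n|$. Suppose level $n-1$ is narrow, and that $y$ is slim at level $n-1$ if $k=4$. Then:
\begin{enumerate}
\item Level $n$ is narrow.
\item The short letter is slim, provided $k\ge2$ or $x$ is slim at level $n-1$.
\item The long letter satisfies the last two inequalities of \eqref{eq:slim}. It satisfies the first if $k\le2$, or if $k=3$ and $y$ is slim at level $n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Narrowness of level $n-1$ gives these strict upper bounds.
\[
\begin{array}{c|ccccc}
d&0&\pm1&\pm2&\pm3&4,\dots,8\\ \hline
H_{n-1}(x,d)&\ell_3&\ell_2&\ell_1&\ell_0&0\\
H_{n-1}(y,d)&\ell_2&\ell_3&\ell_4&\ell_5&0
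\end{array}
\]
Let $0\le d\le6$ and $r=d-h$. In $E(h,d)$, the letter $x$ occurs at arguments with the parity of $r$, and every argument is at distance at least $r$ from $12\ZZ$. Since $\ell_0<\ell_4<\ell_2$ and $\ell_5<\ell_1<\ell_3$, we obtain:
\begin{enumerate}
\item[(a)] $E(h,d)<0$ if $r\ge4$, and $E(h,d)<\ell_{3-r}$ if $0\le r\le3$.
\item[(b)] $E(h,d)<\ell_2$ if $r$ is odd, and $E(h,d)<\ell_3$ if $r$ is even.
\item[(c)] $E(h,d)<\ell_4$ if $r$ is odd and $y$ is slim, and $E(h,d)<\ell_1$ if $r$ is even and $x$ is slim.
\end{enumerate}
In particular, $E(h,d)<\ell_{3-r}$ holds also for $r=-1$ when $y$ is slim.

A letter of level $n$ has vector $Z=\ell_h$. By \eqref{eq:H}, statement (1) asks that $E(h,d^*)$ be less than
\[
\sqrt3\ell_h,\quad2\ell_h,\quad\sqrt3\ell_h,\quad\ell_h,\quad Z^*\qquad\text{for }d=0,1,2,3,4\text{ respectively.}
\]
For $d=3$ we have $r=3-h$. For $d=4$, we have $r=4-k$ and $Z^*=\ell_{k-1}$ for the long letter, and $r=3-k$ and $Z^*=\ell_k$ for the short letter. In all these cases the required bound is $\ell_{3-r}$, and $r=-1$ occurs only when $k=4$.

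Now let $d\le2$. If $h=0$, then the letter is short and $r\ge4$, so (a) applies. If $h\ge1$, we use (b). For $d=0,2$ we need $\ell_2\le\sqrt3\ell_h$ for $h=1,3$ and $\ell_3\le\sqrt3\ell_h$ for $h=2,4$. These follow from $\sqrt3\ell_h=\ell_{h-1}+\ell_{h+1}$. For $d=1$ we need $\ell_3\le2\ell_h$ for $h=1,3$ and $\ell_2\le2\ell_h$ for $h=2,4$. These hold coefficient by coefficient. This proves (1).

For the short letter, \eqref{eq:slim} reads
\[
E(k-1,6)<\ell_{k-2},\qquad E(k-1,0)<\ell_k,\qquad E(k,1)<\ell_k.
\]
The first inequality follows from (a) when $k\ge2$. When $k=1$ it is $H_{n-1}(x,6)<-Y$, which holds if $x$ is slim. The other two have $r=1-k$. They follow from (b) when $k=2,3$, and from (c) when $k=1,4$. This proves (2).

For the long letter, \eqref{eq:slim} reads
\[
E(k,0)<\ell_{k+1},\qquad E(k,6)<\ell_{k-1},\qquad E(k-1,5)<\ell_{k-1}.
\]
The last two have $r=6-k$ and follow from (a). The first follows from (b) when $k\le2$, and from (c) when $k=3$ and $y$ is slim.
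\end{proof}

\begin{cor}\label{cor:narrow}
If $k_1,\dots,k_n$ is admissible, then levels $0,\dots,n$ are narrow.
\end{cor}
\begin{proof}
We prove by induction the additional claim that $b$ is slim at level $n$ unless $k_1,\dots,k_n$ ends with $4,c_1,\dots,c_r$, where each $c_l\in\{3,-1\}$. The same is claimed for $a$ with all signs reversed. If $|k_n|=4$, then admissibility and the claim at level $n-1$ show that $y$ is slim. So Lemma~\ref{lem:sector} applies, and level $n$ is narrow. By its last two parts, $b$ can fail to be slim only if $k_n=4$, or if $k_n\in\{3,-1\}$ and $b$ was not slim at level $n-1$. The case of $a$ is symmetric.
\end{proof}

\subsection{Distinct labels}

\begin{prop}\label{prop:distinct}
Suppose $k_1,\dots,k_n$ is admissible. Then the level $0$ descendants of any path of two steps of level $n$ have pairwise distinct labels.
\end{prop}
\begin{proof}
We use induction on $n$. For $n=0$, apply Lemma~\ref{lem:labels}(1) and note that $\lambda_+=2\cos(5\pi/12)\xi^\theta\ne0$.

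Let $e,e'$ be consecutive steps of level $n$, and put $k=|k_n|$. Descendants of equal or consecutive children are covered by induction. Two other children of the same step have the same center, and their normals make an angle of at least $\pi/3$. So the labels of their descendants lie in disjoint open sectors.

It remains to compare the $j_-$-th child of $e$, counted from the end, with the $j_+$-th child of $e'$, counted from the beginning. Using $\iota$ to reverse time, we may assume that $j_-\le j_+$. Then $2\le j_+\le2k+1$. Put $r=\min(j_+-1,k)$, so that
\[
j_-\le2r+1\qquad\text{and}\qquad1\le j_+-r\le k+1\le5.
\]
Replace the digit $k_n$ by $r\sgn(k_n)$. The sequence remains admissible, so the new level $n$ is narrow. For the new digit, let $g_-$ be the long step whose children end where the children of $e$ end. Let $g$ be the short step that follows it. The $j_-$-th child of $e$ is a child of $g_-$, and the children of $g$ are the first $2r-1$ children of $e'$.

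Let $\mu$ be the heading of $g$, and put $\psi(v)=\re\big(\xi^{-\mu}(v-C(g))\big)$. Then $\psi$ vanishes at $C(g)=C(g_-)$. Since $u(g)$ is perpendicular to $\xi^\mu$, it also vanishes at $L(g)$, which is the center of the children of $e'$.

Consider a step of a narrow level with sign $s$ and heading $\mu+ts$, whose center lies on the line $\psi=0$. Its normal is $\xi^{\mu+(t-3)s}$. So its sector lies in $\{\psi>0\}$ if $1\le t\le5$, and in $\{\psi<0\}$ if $t=-1$. The step $g_-$ has $t=-1$. The $r$-th child of $e'$ has heading $\mu$, so the $j_+$-th child has $t=j_+-r$. The line therefore separates the two sets of labels.
\end{proof}

\begin{cor}\label{cor:distinct}
Let $\alpha,\beta$ be linearly independent, and let $\gamma$ be a geodesic in $\bS(\alpha,\beta)$ with admissible digits. If its slope is irrational, then all its steps have distinct labels. If its slope is a ratio of odd integers, then $\gamma$ is closed and the steps of one period have distinct labels.
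\end{cor}
\begin{proof}
A linear map reduces the statement about labels to the case $\alpha=\beta=1$. If the slope is irrational, then any two steps have equal or consecutive ancestors at some level, and Proposition~\ref{prop:distinct} applies. In the other case, the last level is a cycle of twelve steps with a common center and twelve different normals. Nonconsecutive steps have disjoint sectors, and Proposition~\ref{prop:distinct} handles the rest.
\end{proof}

\section{Simple geodesics}

To pass from labels to $\bN$, we show that a self-crossing produces a repeated label for a geodesic with twice as many digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:cross}, it remains to rule out a self-crossing of a geodesic $\gamma$ with admissible digits.

A crossing persists when the initial vector is perturbed. Every admissible slope is a limit of admissible ratios of odd integers. Indeed, we can truncate an infinite digit sequence, and for a rational slope with an even numerator or denominator we can append a long run of $1$ or $-1$. So we may assume that $\gamma$ is closed and parallel to $w=G_{k_1}\cdots G_{k_n}(1,1)$.

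Choose the time origin so that $\gamma$ crosses itself at times $0$ and $T$, with $T$ at most half of the least period. A segment shorter than $1$ crosses at most two edges and visits distinct squares, so $T\ge1$. Lift $\gamma$ to $\tilde\gamma$ in $\bS(\alpha,\beta)$, where $\alpha,\beta$ is the standard basis of $\CC^2$. Put $P=\tilde\gamma(0)$ and $P'=\tilde\gamma(T)$. The images of these points in $\bNh$ differ by $\delta^{\pm1}$.

Define a linear involution $A$ of $\CC^2$ by $A\alpha=-i\beta$ and $A\beta=i\alpha$. It satisfies $\pr\circ A=\pr$ and equals $-1$ on $\ker\pr$. For $c\in\ker\pr$, formulas \eqref{eq:steps} show that
\[
\delta_c:(\theta,\varepsilon,p)\mapsto(\theta-3,-\varepsilon,c+Ap)
\]
defines an isometry of $\bS(\alpha,\beta)$ that turns squares by $90^\circ$. It covers $\delta$, and $\delta_c^2=\iota$. We can choose $c$ and $\delta'\in\{\delta_c,\delta_c^{-1}\}$ so that $\delta'(P)=P'$. Then $\delta'\circ\tilde\gamma$ is a geodesic perpendicular to $w$ that passes through $P'$ and $\delta'(P')=\iota(P)$.

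Let $R$ be the rotation by $90^\circ$. Then $RG_k=G_{-k}^{-1}R$. The map $\Psi=\Psi_{-k_n}\circ\dots\circ\Psi_{-k_1}$ sends $\bS(\alpha,\beta)$ to a surface whose two vectors are again independent. Its derivative takes $Rw$ to $(-1,1)$, and takes $w$ to the vector with digits
\[
-k_n,\dots,-k_1,k_1,\dots,k_n.
\]
This sequence is admissible. Indeed, the family of crossing blocks is invariant under reversal and negation, and no block contains two adjacent digits with sum zero.

The lines of slope $-1$ through the vertices cut $\Psi\circ\tilde\gamma$ into pieces, each of which crosses exactly one edge. The label of that edge is the label of the slope $-1$ geodesic through any interior point of the piece. One such geodesic contains both $\Psi(P')$ and $\iota\Psi(P)$. By Lemma~\ref{lem:labels}(1) and (3), the pieces containing $\Psi(P)$ and $\Psi(P')$ have the same label. By Corollary~\ref{cor:distinct} they coincide, up to a period.

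In $\tilde\gamma$ the pieces have length $1/|w|<1$, which is the spacing of the lattice lines perpendicular to $w$. So $T$ is at distance less than $1$ from a multiple of the least period of $\gamma$. This is impossible, since $T\ge1$ and that period is at least $2T$.
\end{proof}

\section{Dynamical results}

From now on the slope is irrational, and $\alpha,\beta$ is the standard basis of $\CC^2$. The \emph{length} $|e|$ of a step is its number of level $0$ descendants. It depends only on the level and the letter, and the two lengths at level $n$ add up to $q_n$. The long letter is at most twice as long as the short one when $|k_n|\ge2$. It follows that
\begin{equation}\label{eq:ratio}
|y|\le2|x|\quad\text{at level $n$, unless $n\ge1$ and $k_n=\sgn(k_{n+1})$.}
\end{equation}

Let $\Sigma$ be the union of the two edges of the square torus, with its invariant transverse probability measure. The return map to $\Sigma$ is an irrational rotation. A nonsingular point of $\Sigma$ determines a sequence of letters with a distinguished step, and hence the letters of its ancestors and its place within each of them. At each level these data are constant on finitely many intervals. Given the letter of the level $n$ ancestor, all places are equally likely, by invariance of the measure.

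\subsection{Recurrence}

\begin{lemma}\label{lem:marks}
There is an absolute constant $c>0$ with the following property. For each crossing block $B$ with $\kappa\ge1$, there are levels $\rho<\tau$ and a collection of \emph{marked} steps of level $\rho$ such that:
\begin{enumerate}
\item The geodesic later crosses the edge of each marked step again.
\item Whether a step is marked depends only on the letter of its level $\tau$ ancestor and its place within that ancestor.
\item Marked steps make up a proportion at least $c\,w(B)/\phi(B)$ of the length of every step of level $\tau$.
\item Among $k_{\rho+1},\dots,k_\tau$, at most one digit before $B$ and one digit after $B$ differs from $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ratio} at level $\kappa$, we have $|y|\le(2n_-+2)|x|$ at level $I-1$. The length of $x$ is the same at levels $\kappa$ and $I-1$. We first show that each long step $e_0$ of level $J$ accounts for marked steps of total length at least a constant times $\Pi(B)q_I/(1+n_-)$.

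If $k=|k_J|\ge6$, take $\rho=I-1$ and mark the first passage in Lemma~\ref{lem:stretch}(1). Its length is $(k-5)|x|+(k-6)|y|$, while $q_I=(2k+1)|x|+(2k-1)|y|$. The bound follows.

Otherwise, Lemma~\ref{lem:contacts} gives $\Pi(B)$ steps $f^\vee$ of level $\kappa$ in the predecessor of $e_0$. Each has length $|x|\ge q_I/(29(1+n_-))$. If $f^\vee$ has at least five children, take $\rho=\kappa-1$ and mark the first passage in Lemma~\ref{lem:stretch}(2). It makes up at least half of $f^\vee$.

If $f^\vee$ has three children, let $N$ be the number of digits equal to $\sgn(k_\kappa)$ immediately before $k_\kappa$, and take $\rho=\kappa-1-N$. At that level $f^\vee$ spells $x^{N+1}yx^{N+1}$. By Lemma~\ref{lem:stretch}(2) and (3), one of the two runs of $x$ lies in the first passage of a double stretch. We mark that run. By \eqref{eq:ratio} it makes up at least a quarter of $f^\vee$.

Put $\tau=J+n_++1$. Since $k_\tau\ne\epsilon$, long steps of level $\tau-1$ make up at least a third of each step of level $\tau$. Each of them has length at most $(2n_++1)q_J$ and contains one long step of level $J$. So a step $e$ of level $\tau$ contains at least $|e|/(3(2n_++1)q_J)$ long steps of level $J$.

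The children of every step of level $J+1$ begin with $x$. So whether a step of level $J$ is followed by a long step depends only on its parent's letter and its place there. For the same reason, $e$ contains as many predecessors of long steps as long steps. This gives (2) and (3). Statements (1) and (4) hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}(2) and the second half of Theorem~\ref{thm:main}(2)]
Suppose there are infinitely many crossing blocks. All but possibly the first have $\kappa\ge1$, and $\rho\to\infty$ by Lemma~\ref{lem:marks}(4). Say that a point of $\Sigma$ is marked by $B$ if its ancestor of level $\rho$ is marked.

The edges of level $\rho$ correspond to the columns of $G_{k_1}\cdots G_{k_\rho}$. By Section~\ref{sec:digits}, two passages through one of these edges are at a transverse distance that tends to zero with $\rho$. They also share all level $0$ descendants of the step. So a point marked by infinitely many blocks lies on a geodesic that returns arbitrarily close to it in forward time. The involution $v\mapsto-v$ of $T^1_{[\bu]}\bN$ exchanges forward and backward time. It therefore suffices to show that the set of such points is residual, and that it has full measure when $\sum w(B)/\phi(B)=\infty$.

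For each $n$, the set of points marked by some block beyond the $n$-th is open, up to a countable set. It contains arbitrarily long orbit segments of the rotation, so it is dense. This proves residuality.

Distinct blocks have distinct first digits, and only the ends of a block have $|k|\ge4$. By Lemma~\ref{lem:marks}(4), if we keep every fifth block, the intervals $(\rho,\tau]$ become disjoint. We can do this so that the series still diverges. Call the remaining blocks $B_1,B_2,\dots$.

For $l<l'$, the steps not marked by any of $B_{l+1},\dots,B_{l'}$ form a union of whole steps of level $\tau(B_l)$. The block $B_l$ marks a proportion at least $c\,w(B_l)/\phi(B_l)$ of each of these. By induction, the set of points not marked by any of $B_l,\dots,B_{l'}$ has measure at most
\[
\prod_{n=l}^{l'}\big(1-c\,w(B_n)/\phi(B_n)\big).
\]
This tends to zero as $l'\to\infty$, so almost every point is marked infinitely often.
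\end{proof}

\subsection{Divergence}
The cover $\bS(\alpha,\beta)\to\bS(1,i)$ has infinite degree, so divergence upstairs does not automatically descend. The next lemma shows that it does for our digits.

\begin{lemma}\label{lem:descend}
Suppose $|k_n|\le4$ for all $n>n_0$. If $\gamma_{n_0}$ crosses each edge finitely many times, then the image of $\gamma$ in $\bN$ is divergent.
\end{lemma}
\begin{proof}
For $n>n_0$, the matrix taking $(\alpha_n,\beta_n)$ back to $(\alpha_{n-1},\beta_{n-1})$ preserves the closed cone of real pairs with opposite signs. By compactness there is a nonzero linear map $\chi:\CC^2\to\CC$ such that $\chi(\alpha_n)$ and $\chi(\beta_n)$ are real with product at most zero for all $n\ge n_0$. We claim that $\chi$ is bounded on the positions visited by $\gamma_{n_0}$.

Give a step with letter $z$ the potential $\Phi=|\chi(Z)|+2|\chi(Z^*)|$. Fix $n>n_0$ and put $k=|k_n|$. Let $s_0$ and $s_1$ be the values of $|\chi|$ on the short and long vectors of level $n$. Then at level $n-1$,
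\[
|\chi(X)|=[k]s_0+[k-1]s_1,\qquad|\chi(Y)|=[k+1]s_0+[k]s_1.
\]
We check that the initial positions of a child and its parent have $\chi$-values that differ by at most $16\big(\Phi(\text{child})-\Phi(\text{parent})\big)$.

If $k\ge2$, then $\nu=|\chi(X)|+|\chi(Y)|$ is at least $(1+\sqrt3)(s_0+s_1)$. So the potential drops by at least $\nu/4$, while the values differ by at most $4\nu$. For $k=1$ the three possibilities are as follows.
\[
\begin{array}{c|c|c}
\text{parent, child}&\text{drop in }\Phi&\text{bound on the difference}\\ \hline
\text{short},\ x&2\sqrt3s_0&0\\
\text{long},\ y&\sqrt3s_0&s_0\\
\text{long},\ x&(2\sqrt3-1)s_0+s_1&(1+\sqrt3)s_0+s_1
\end{array}
\]
Summing along a chain of ancestors, these differences total at most $16$ times a potential of level $n_0$. Any two steps have equal or consecutive ancestors at some level, and a single step changes $\chi$ by at most its potential. This proves the claim.

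The numbers $\pr(\alpha_{n_0})$ and $\pr(\beta_{n_0})$ are independent over $\RR$, so $\pr$ and $\chi$ are independent over $\CC$. Hence the visited positions $p$ with $\pr(p)$ in a given bounded set form a bounded subset of $\CC^2$.

Along a path, $\theta+\varepsilon/2$ is constant modulo $2$. So $\theta$ takes finitely many values, and the positions lie in a translate of the lattice
\[
\ZZ[\xi^2]\,\xi^{\theta+\varepsilon/2}\alpha_{n_0}+\ZZ[\xi^2]\,\xi^{\theta-\varepsilon/2}\beta_{n_0}.
\]
Thus $\gamma_{n_0}$ uses only finitely many edges over any bounded part of the plane. It uses each of them finitely often, and each step has boundedly many level $0$ descendants. The lemma follows.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}(2)]
If there are finitely many crossing blocks, then some $\gamma_{n_0}$ has admissible digits. By Corollary~\ref{cor:distinct} it crosses each edge at most once, so Lemma~\ref{lem:descend} applies.
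\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onetwo}]
Suppose $|k_n|\ge4$. Let $w$ be the sum of the columns of $G_{k_1}\cdots G_{k_{n-1}}$. Then $|m|$ is the slope of $v+tw$, where $v$ is one of the columns and $t>3$. So the slope of $w$ is a convergent of $|m|$, and the next partial quotient is at least three. Under the hypothesis, therefore, all digits satisfy $|k_n|\le3$. They are admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

For the last proof, we restore the hypothesis of the Sector Lemma by deleting a small proportion of the steps.

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}(1)]
Choose $n_0$ so that the blocks lying after $k_{n_0}$ have $\sum w(B)<\frac1{27}$. In particular $|k_n|\le4$ for $n>n_0$. We run the construction of Section~\ref{sec:sector} with level $n_0$ in place of level $0$, mapping both its vectors to $1$. We continue to measure lengths in steps of level $0$.

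We make one modification. Whenever $|k_n|=4$, before applying \eqref{eq:K}, we delete from the two sets of level $n-1$ the descendants that violate \eqref{eq:slim} for $y$, together with their complex conjugates. Whether a descendant is deleted depends only on its place in its ancestor and on that ancestor's letter. The proof of Lemma~\ref{lem:sector} uses only \eqref{eq:K} and invariance under conjugation. So it applies to the remaining sets, and all levels are narrow.

In the proof of Proposition~\ref{prop:distinct}, the auxiliary digit is $\pm4$ only if $k_n$ is. That proof therefore applies as well. We conclude that the steps of $\gamma_{n_0}$ that are never deleted have pairwise distinct labels.

Now we estimate the loss. As in Corollary~\ref{cor:narrow}, something is deleted at $k_J$ only if $k_J$ ends a crossing block $B=(k_I,\dots,k_J)$ with $I>n_0$. Let $\epsilon$ be its sign, and let $z$ be the letter that plays the role of $y$ for $k_J$. At the levels $I,\dots,J-1$, let $U_1,U_2,U_3$ be the total lengths of the remaining descendants that violate the three inequalities \eqref{eq:slim} for $z$. By Lemma~\ref{lem:sector}(3), at level $I$ we have $U_1\le q_I$ and $U_2=U_3=0$.

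For the digit $3\epsilon$, only $E(3,0)<\ell_4$ can fail, and only through the terms $H(y,0)$ and $H(x,\pm1)$. For the digit $-\epsilon$, the three inequalities can fail only through $H(x,6)$, through $H(x,0)$, and through $H(x,0)$ or $H(y,1)$, respectively. So the triple $(U_1,U_2,U_3)$ at the next level is bounded by
\[
(U_1+2U_3,\,0,\,0)\quad\text{for the digit }3\epsilon,\qquad(U_2,\,U_1,\,U_1+U_3)\quad\text{for the digit }-\epsilon.
\]
Starting from $(U,0,0)$, a run of $n$ digits $-\epsilon$ leads to $U_1+U_2\le U$ and $U_1+2U_3\le(n+1)U$. Hence at level $J-1$, the length deleted from either letter is at most $\Pi(B)q_I$. A step of level $J$ has at most nine children and length at least $q_J/3$. So the set of points of $\Sigma$ deleted for $B$ has measure at most $27w(B)$. The points that are never deleted therefore have positive measure.

Work in a component of $\bS(\alpha_{n_0},\beta_{n_0})$, with the measure preserving return map to the union of its countably many edges. The undeleted points of any one edge form a wandering set $W$, since they all have the same label. By ergodicity of the rotation, almost every orbit meets one of these sets. The iterates of $W$ are disjoint, so the integral over $W$ of the number of visits to a given edge is at most the measure of that edge. Thus almost every geodesic crosses each edge finitely many times. Lemma~\ref{lem:descend} completes the proof.
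\end{proof}

\end{document}
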